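\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{obs}[theorem]{Observation}
\newtheorem*{question}{Question}

\title{Alternating Paths and Caterpillars on Bicolored Double-Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A point set is \emph{$2$-color universal} for a bipartite graph if every proper $2$-coloring of the graph can be drawn, with non-crossing straight edges, on every $2$-coloring of the set with the same class sizes. Cibulka, Kyn\v{c}l, M\'esz\'aros, Stola\v{r} and Valtr proved that a double-chain is $2$-color universal for paths when each chain holds at least $1/5$ of the points, and that this fails once one chain is about $28$ times as long as the other.

We replace $1/5$ by $1/8$ and $28$ by $11$. We also show that the balanced double-chain is $2$-color universal for every forest of caterpillars, which proves the conjecture of the same authors.
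\end{abstract}

\section{Introduction}
\subsection{Previous Results}

A basic question about a black and white point set is which properly colored graphs can be drawn on it with straight edges and no crossings. The question is hard already for paths. Call a coloring \emph{equitable} if its two classes differ in size by at most one. An equitably colored set has a non-crossing Hamiltonian alternating path (\emph{NHAP}) if a line separates the colors~\cite{abellanas}, but there are such sets of $13$ points with no NHAP~\cite{kks}. Further sufficient conditions were found by Soukup~\cite{soukup24,soukup26}. For $n$ black and $n$ white points in convex position, the longest non-crossing alternating path that can be guaranteed has between $(1+\varepsilon)n$~\cite{mv} and $(4-2\sqrt2)n+o(n)$~\cite{csoka} vertices.

Cibulka, Kyn\v{c}l, M\'esz\'aros, Stola\v{r} and Valtr~\cite{ckmsv} found point sets that have an NHAP under every equitable coloring: the double-chains $(C_1,C_2)$ in which each chain holds at least one fifth of the points. They gave a coloring with no NHAP when $|C_1|\ge 28(|C_2|+1)$. For chains of almost equal size they also embedded equitably colored forests of stars, and equitably colored caterpillars in which at least half of the vertices are leaves. They conjectured that all equitable forests of caterpillars can be embedded. To our knowledge, the two constants have not been improved since, and the conjecture has remained open.

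\subsection{Our Results}

A \emph{double-chain} consists of a set $C_1$ on the graph of a strictly convex function and a set $C_2$ on the graph of a strictly concave function, such that $C_2$ is below all lines spanned by $C_1$, and $C_1$ is above all lines spanned by $C_2$. It is \emph{balanced} if $|C_1|$ and $|C_2|$ differ by at most one. We call the points of $C_1$ \emph{top} points and those of $C_2$ \emph{bottom} points, and we order each chain from left to right.

Two edges within one chain cross exactly when their endpoints interleave. Two edges between the chains cross exactly when their endpoints come in opposite orders on the two chains. No other edges cross. Hence only the two color sequences matter, and we may exchange the chains, exchange the colors, or reverse both chains.

Colorings of a graph and of a point set are \emph{compatible} if they have the same number of elements of each color. An \emph{embedding} is a color-preserving bijection from vertices to points under which no two straight edges cross. A point set is \emph{$2$-color universal} for $G$ if every proper $2$-coloring of $G$ has an embedding on every compatible coloring of the set. For a path this means that every equitable coloring has an NHAP.

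In Section~\ref{s:main} we strengthen the main theorem of~\cite{ckmsv}.

\begin{theorem}\label{t:main}
A double-chain on $n$ points in which each chain has at least $n/8$ points is $2$-color universal for the path $P_n$.
\end{theorem}

Section~\ref{s:no} shows that $1/8$ cannot be replaced by any constant below $1/12$.

\begin{theorem}\label{t:no}
If $|C_1|\ge 11(|C_2|+2)$, then some equitable coloring of $(C_1,C_2)$ has no NHAP.
\end{theorem}

Thus the critical ratio of the chain sizes, previously known to lie between $4$ and $28$, lies between $7$ and $11$. We do not determine it exactly.

For balanced double-chains we get a complete answer in Section~\ref{s:cat}. A \emph{caterpillar} is a tree with a path that contains all its non-leaf vertices.

\begin{theorem}\label{t:cat}
The balanced double-chain on $n$ points is $2$-color universal for every forest of caterpillars on $n$ vertices.
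\end{theorem}

The coloring need not be equitable here. A bipartite graph is \emph{equitable} if it has an equitable proper $2$-coloring. By~\cite[Theorem~1.3]{ckmsv}, an equitable graph for which the balanced double-chain is $2$-color universal must be a forest of caterpillars. So the conjecture of~\cite{ckmsv} follows.

\begin{corollary}
Among equitable bipartite graphs, the forests of caterpillars are exactly those for which the balanced double-chain is $2$-color universal.
\end{corollary}

\section{Proof of Theorem~\ref{t:main}}\label{s:main}

We build on the hedgehog construction of~\cite{ckmsv}. There, each black run of $C_1$ is the body of a path that picks up white points from elsewhere on $C_1$, and consecutive paths are linked through $C_2$. This costs one point of $C_2$ per black run. Our new step is to exchange the roles of the colors inside short intervals, called pockets. Each pocket saves one point of $C_2$, and a chain with short runs has many pockets.

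\subsection{Notation Used in the Proof}

Let $b_i$ and $w_i$ be the numbers of black and white points of $C_i$. A \emph{run} is a maximal monochromatic interval of a chain. It is \emph{inner} if it is neither the first nor the last run. An \emph{ordered cover} of a chain is a sequence $Q_1,\dots,Q_t$ of disjoint alternating paths that cover the chain without crossings, such that the endpoints of $Q_i$ lie to the left of those of $Q_{i+1}$. One-point paths are allowed.

We use three results of~\cite{ckmsv}.
\begin{itemize}
\item[(F1)] (Theorem 1.1.) An equitably colored double-chain with $|C_2|\le|C_1|\le4|C_2|$ has an NHAP.
\item[(F2)] (Section 2.2.) A \emph{contraction} replaces an inner run of length one and its two neighboring points by one point of the neighbors' color. If the contracted double-chain has an NHAP, so does the original one.
\item[(F3)] (Lemma 2.5.) Suppose that one color of a chain $C$ exceeds the other by $\Delta\ge0$ points and forms $r$ runs. If $\max\{r,\Delta\}\le t\le|C|$, then $C$ has an ordered cover by $t$ paths.
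\end{itemize}
We also need the next lemma. Its proof, in Section~\ref{s:cat}, is independent of this section.

\begin{lemma}\label{l:fewruns}
Suppose that each chain has at most $\min\{b_1,w_2+1\}$ black runs. Then every compatibly and properly colored caterpillar has an embedding on $(C_1,C_2)$.
\end{lemma}

In the rest of this subsection and in the next two, the coloring is equitable and all inner runs of $C_1$ have length at least two. Let $R_0,R_1,\dots,R_{2g}$ be the runs of $C_1$ from its first black run to its last black run, and assume $g\ge1$. The $2g$ places between consecutive runs of this list are \emph{boundaries}.

A \emph{pocket} is a sequence of two, three or four consecutive runs among $R_1,\dots,R_{2g-1}$. Consider a family of $p$ pockets, any two separated by at least one run. The two boundaries that enclose a pocket are \emph{closed}. The other $2t$ boundaries are \emph{open}, where $t=g-p$.

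Suppose that $Q_1,\dots,Q_t$ is an ordered cover of $C_2$. Let $q_{2i-1}$ and $q_{2i}$ be the left and the right endpoint of $Q_i$. Of the two points next to the $j$-th open boundary, let $e_j$ be the one whose color differs from that of $q_j$. We call it a \emph{mark}. The \emph{surplus} of a pocket is
\[
\delta=\#\{\text{unmarked black points}\}-\#\{\text{white points}\}+\#\{\text{white runs}\},
\]
all counted within the pocket. The pocket is \emph{good} if $\delta\in\{0,1\}$, or if $\delta=2$ and the pocket has three runs, the middle one black.

\subsection{From Pockets to a Path}

\begin{lemma}\label{l:build}
If all pockets of the family are good, then $(C_1,C_2)$ has an NHAP.
\end{lemma}

\begin{proof}
Extend $R_0$ to the left and $R_{2g}$ to the right by at most one auxiliary point each, so that the double-chain has exactly one more black point than white. Let $e_0$ and $e_{2t+1}$ be the first and the last black point of $C_1$. We construct an NHAP from $e_0$ to $e_{2t+1}$. The auxiliary points can then be deleted.

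Since inner runs have length at least two, $e_0\le e_1<\dots<e_{2t}\le e_{2t+1}$. The intervals $D_i=[e_{2i},e_{2i+1}]$, $0\le i\le t$, are \emph{bodies}, and the other points of $C_1$ are \emph{free}. A run $R_j$ preceded by an even number of open boundaries lies within a body. Any other run meets the bodies only in its marks. So outside the pockets the black runs lie within bodies, and inside the pockets the white runs do.

Between any two consecutive points of a body that have the same color, insert a \emph{placeholder} of the other color. Free points and placeholders are called \emph{items}. All black items lie inside pockets and all white items outside. In each pocket, the free points outnumber the placeholders by exactly $\delta$.

We now remove this surplus, keeping the bodies alternating. If the pocket starts with a white run, its left boundary lies inside a body. There we may insert a white placeholder followed by a black one, which lowers the surplus by one. The same can be done, in the reverse order, if the pocket ends with a white run.

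This handles every good pocket except one with three runs, the middle one white, and $\delta=1$. Such a pocket has $f\ge1$ free points, then $f+f'-1$ placeholders, then $f'\ge1$ free points. Replace its $f$-th placeholder by three, colored black, white, black. Each side of the new white placeholder then has equally many free points and placeholders.

The black items are now divided into groups of consecutive items, each with as many free points as placeholders. With the placeholders included, the sequence $D_0Q_1D_1\cdots Q_tD_t$ is alternating and has black ends. It has as many black entries as there are black points, so it has as many white entries as there are white points. Hence the white placeholders and the free white points are equal in number as well.

In each black group, and then among all white items, repeatedly match a placeholder with a neighboring free point and discard both. The resulting matching is non-crossing, because no white item lies inside a black group.

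Put the points of $C_1$ and the placeholders on a circle in their order. Draw the bodies along the circle and the matching as chords, and pull each placeholder along its chord to its partner. We obtain disjoint simple curves in the disc. So the bodies turn into alternating paths that cover $C_1$ and have no two interleaving edges. The $i$-th of them joins $e_{2i}$ to $e_{2i+1}$. The edges $e_jq_j$, $1\le j\le2t$, do not cross, and they link these paths and the paths $Q_i$ into an NHAP.
\end{proof}

\subsection{Finding the Pockets}

A run of $C_1$ is a \emph{sum-run} if it has two neighboring runs, both of length at least two, and its length is the sum of theirs. A \emph{pattern} is a sequence of consecutive runs among $R_1,\dots,R_{2g-1}$ of one of two kinds:
\begin{itemize}
\item[(a)] its lengths, read in one of the two directions, are
\[
(x,x),\quad(2,3,2),\quad(2,4,3),\quad(3,4,3),\quad(2,3,5,3)\quad\text{or}\quad(2,3,5,4);
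\]
\item[(b)] it consists of a black sum-run and its two neighbors.
\end{itemize}

\begin{lemma}\label{l:patterns}
Suppose that there are $p$ patterns, any two separated by at least one run, and that $C_2$ has an ordered cover by $g-p$ paths. Then one can choose a pocket inside each pattern so that all these pockets are good.
\end{lemma}

\begin{proof}
However the pockets are chosen, a boundary inside the $h$-th pocket is preceded by exactly $2h-1$ closed boundaries. So the color of its mark does not depend on the choices. We may therefore treat each pattern separately, with a color fixed at each boundary inside it. Goodness does not depend on the direction of reading.

For a pocket with run lengths $x_1,\dots,x_k$, let $\mu$ be the number of its $k-1$ marks that have the color of the first run, and put
\[
\gamma=x_1-x_2+\dots\pm x_k+\lfloor k/2\rfloor-\mu .
\]
Then $\delta=\gamma$ if the first run is black, and $\delta=1-\gamma$ if it is white. So the pocket is good whenever $\gamma\in\{0,1\}$.

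A pattern of kind (b) has $\delta=1-\gamma=\mu\in\{0,1,2\}$, so it is good. Two adjacent runs form a good pocket if they have equal lengths. They also do if their lengths differ by one and the mark has the color of the longer run. In the remaining patterns we may thus assume that whenever adjacent lengths differ by one, the mark has the color of the shorter run.
\begin{itemize}
\item For $(2,3,2)$ and $(3,4,3)$ we have $\mu=2$, so $\gamma=0$ and $\gamma=1$, respectively.
\item For $(2,4,3)$ and $(2,3,5,4)$ we have $\mu\in\{1,2\}$ and $\gamma=2-\mu$.
\item In $(2,3,5,3)$, the last three runs form a good pocket unless both their marks have the color of the run of length $5$. In that case the whole pattern has $\mu=3$ and $\gamma=0$.\qedhere
\end{itemize}
\end{proof}

The \emph{weight} of a run is its length, increased by one for a white sum-run and decreased by one for a black sum-run. Sum-runs have length at least four, so every inner run has weight at least two.

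\begin{lemma}\label{l:weight}
If $\ell$ consecutive runs among $R_1,\dots,R_{2g-1}$ contain no pattern, then their total weight is at least $3.5(\ell-1)$.
\end{lemma}

\begin{proof}
Assume $\ell\ge2$. Let $x_i$ be the lengths and $y_i$ the weights of the runs. Then $2\sum_i y_i-7(\ell-1)$ equals
\[
\sum_{i<\ell}(x_i+x_{i+1}-7)+2\sum_{1<i<\ell}(y_i-x_i)+(2y_1-x_1)+(2y_\ell-x_\ell).
\]
The terms of the second sum are non-negative, as there is no pattern of kind (b). Each of the last two terms is at least $2$.

Adjacent lengths are distinct. Divide the first sum according to the maximal monotone segments of $x_1,\dots,x_\ell$. A segment contributes a negative amount only if, read in increasing order, it is $(2,3)$ or $(2,3,4)$, contributing $-2$, or $(2,4)$ or $(2,3,5)$, contributing $-1$.

If the longest run of such a segment is the first or the last of the $\ell$ runs, the corresponding end term compensates for it. Otherwise the longest run is followed by a shorter one. Every possibility then contains a pattern of kind (a), except $(2,4,2)$ and $(2,3,5,2)$. In these two cases the segment contributes $-1$ and its longest run is a sum-run, necessarily white. That run contributes $2$ to the second sum and belongs to only two segments. So the whole expression is non-negative.
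\end{proof}

\subsection{Completing the Proof}

Let $m=|C_2|\le|C_1|\le7m$ and fix an equitable coloring. We use induction on $|C_1|$. By (F1) and (F2) we may assume that $|C_1|>4m$ and that all inner runs of $C_1$ have length at least two. Each color then has at least $(n-1)/2-m\ge m$ points on $C_1$. Name the colors so that $C_1$ has at least as many black sum-runs as white ones. The total weight of its runs is then at most $|C_1|$. Define $R_0,\dots,R_{2g}$ as above, allowing $g=0$.

Suppose first that $m>g$. If $b_2,w_2\le g$, then (F3) gives an ordered cover of $C_2$ by $g$ paths, and Lemma~\ref{l:build} applies with no pockets. Otherwise some color has at least $g+1$ points on $C_2$, while $C_1$ has at most $g+2$ runs of each color. After renaming the colors so that this color is white, the hypothesis of Lemma~\ref{l:fewruns} holds, and we get an NHAP.

Now let $m\le g$. Scan $R_1,\dots,R_{2g-1}$ from the left. As soon as the scanned runs contain a pattern, add the next run if there is one, cut these runs off as a \emph{block}, and start again. Suppose that we obtain $p$ blocks. Their patterns are separated by at least one run.

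Consider a block of $\ell$ runs. By Lemma~\ref{l:weight}, its weight is at least $3.5(\ell-3)+4$, or at least $3.5(\ell-2)+2$ if no run could be added. Both bounds exceed $3.5(\ell-2)$. The runs after the last block contain no pattern, and $R_0$ and $R_{2g}$ have weight at least one each. Hence
\[
7m\ge|C_1|\ge2+3.5\,(2g-1-2p)-3.5=7(g-p-1)+2 ,
\]
and so $p\ge g-m$. Keep exactly $g-m$ of the patterns and cover $C_2$ by $m$ one-point paths. Lemmas~\ref{l:patterns} and~\ref{l:build} give an NHAP.\qed

\section{Double-Chains Admitting no NHAP}\label{s:no}

We now prove Theorem~\ref{t:no}. Let $m=|C_2|$ and $n=|C_1|+m\ge12m+22$. Color all of $C_2$ white, and give $C_1$ exactly $\lfloor n/2\rfloor-m\ge5m+11$ white points. Arrange them in $m+3$ runs, the first and the last of length at least $3$ and the others of length at least $5$. Between consecutive white runs put a \emph{pair} of black points. Put all remaining black points at the right end of $C_1$ and call them the \emph{reservoir}.

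Suppose that there is an NHAP. If $n$ is even, delete its white endpoint. Now both endpoints are black, so every remaining white point has two neighbors, both on $C_1$. The subgraph $F$ of the path induced on $C_1$ is a forest with at most $m+1$ components.

In each white run of $C_1$ that has not lost a point, choose a \emph{pivot} that is separated from each adjacent pair by at least two points of the run. Let $z_1<\dots<z_k$ be the pivots. Then $k\ge m+2$.

\begin{lemma}
Both neighbors of a pivot lie in the reservoir.
\end{lemma}

\begin{proof}
Suppose that a pivot is adjacent to a point $q$ of a pair. Let $I$ be the interval strictly between them. Starting from $q$, it consists of at most one black point, then some white runs of length at least four each followed by a pair, and finally at least two white points. So if $I$ has $w$ white points, then $|I\cup\{q\}|\le2w$. As there are no crossings, all neighbors of these white points lie in $I\cup\{q\}$. Thus $F$ has at least $2w$ edges on at most $2w$ vertices, which is impossible in a forest.
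\end{proof}

Let $s_i<s_i'$ be the neighbors of $z_i$. As there are no crossings, $s_{i+1}'\le s_i$. For $1\le i<k$, let $S_i$ consist of the points of $F$ strictly between $z_i$ and $z_{i+1}$, together with the reservoir interval $[s_{i+1}',s_i]$. Let $S_0$ consist of the points before $z_1$ and the points from $s_1'$ on, and let $S_k=(z_k,s_k]$. These sets are disjoint and non-empty. An edge of $F'=F-\{z_1,\dots,z_k\}$ leaving one of them would cross an edge at a pivot. So each $S_i$ is a union of components of $F'$.

\begin{lemma}
For $1\le i<k$, the set $S_i$ contains at least two components of $F'$.
\end{lemma}

\begin{proof}
Otherwise $S_i\cup\{z_i,z_{i+1}\}$ is spanned by a non-crossing alternating path from $z_i$ to $z_{i+1}$. This set is in convex position, so the path visits the points of each of the two arcs between its endpoints in their order along the arc. One arc contains a pair. Between the two points of this pair the path must visit a white point of the other arc. But the other arc lies in the reservoir.
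\end{proof}

So $F'$ has at least $2k$ components. Deleting a pivot adds one component, so $F'$ has at most $m+1+k$ components. This gives $k\le m+1$, a contradiction.\qed

\section{Embedding forests of caterpillars}\label{s:cat}
\subsection{Embedding on double-chains with columns}

We prove a stronger statement, in which both ends of the caterpillar have prescribed positions.

A \emph{rooted caterpillar} is a properly colored tree with a \emph{backbone} path $u=v_0,v_1,\dots,v_k=v$, $k\ge1$, such that all other vertices are leaves. We call these other vertices \emph{pendants}. The \emph{standard order} lists $v_0$, the pendants of $v_0$, then $v_1$, the pendants of $v_1$, and so on. Each vertex except $u$ has exactly one earlier neighbor, its \emph{parent}, which is the last earlier vertex of the other color. Consequently, if some white vertices are placed on one chain and some black vertices on the other, both in the standard order, then the edges between them do not cross.

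Following~\cite{ckmsv}, we call the black points of $C_1$ and the white points of $C_2$ \emph{major}, although here they need not be in the majority. Let $r_i$ be the number of runs of major points on $C_i$. A \emph{column partition} is a partition of the double-chain into monochromatic \emph{columns} $K_1,\dots,K_s$ such that
\begin{itemize}
\item consecutive columns have different colors,
\item on each chain, the points of $K_i$ precede those of $K_j$ whenever $i<j$,
\item every column contains a major point.
\end{itemize}
The \emph{left corner} is the first major point of $K_1$, and the \emph{right corner} is the last major point of $K_s$. The left corner is the first point of its chain, and the right corner is the last point of its chain.

\begin{obs}\label{o:count}
Fix a major point that is first on its chain and a major point that is last on its chain. Let an alternating color sequence with $\sigma$ black and $\tau$ white terms begin and end with the colors of these two points. A column partition with these corners and this color sequence exists if and only if $r_1\le\sigma\le b_1$ and $r_2\le\tau\le w_2$.
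\end{obs}

\begin{proof}
The inequalities say exactly that the major points of $C_1$ and $C_2$ can be divided into $\sigma$ and $\tau$ non-empty intervals, respectively. Given such a division, put each remaining run into the column that lies at its place in the sequence.
\end{proof}

\begin{lemma}\label{l:columns}
Let $T$ be a rooted caterpillar. Suppose that a compatibly colored double-chain has a column partition whose left and right corners have the colors of $u$ and $v$. Then $T$ has an embedding with $u$ and $v$ at these corners.
\end{lemma}

\begin{proof}
We use induction on the number of vertices. A star has no crossings under any placement, so assume that $T$ is not a star. The statement has two symmetries. \emph{Reflection} reverses both chains and the backbone. \emph{Rotation} does the same and also exchanges the chains and the colors.

\medskip\noindent\textbf{Splitting.}
For each color, assign the vertices of that color, in the standard order, to the columns of that color from left to right, giving $|K_j|$ vertices to $K_j$. This assignment serves only for counting. Let $t_j$ be the position in the standard order of the first vertex assigned to $K_j$, and let $t_{s+1}=\infty$. Then $t_1=1$, $t_2=2$ and $t_j<t_{j+2}$.

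Suppose that $t_j<t_{j+1}<t_{j+2}$ for some $1<j<s$. Let $T'$ be the tree on the vertices before position $t_{j+1}$. Its color counts are those of $K_1\cup\dots\cup K_{j-1}$ together with $h$ points of $K_j$, for some $1\le h\le|K_j|$. Let $z$ be the parent of the vertex at position $t_{j+1}$, and let $T''$ be the tree on $z$ and the vertices outside $T'$.

The vertex $z$ lies on the backbone and has the color of $K_j$. If $z=u$, then $T'$ has just one vertex of this color, although both $K_1$ and $K_j$ contribute one. If $z=v$, then $T''$ has just one vertex of this color, although $K_s$ contributes another. So $T'$ and $T''$ are smaller rooted caterpillars, from $u$ to $z$ and from $z$ to $v$.

Cut $K_j$ into a left part of $h$ points and a right part, so that the parts share exactly one point, which is the last major point of the left part and the first major point of the right part. This is possible for every $h$, since the points of $K_j$ on the other chain can be divided in any proportion. By induction, embed $T'$ on the left and $T''$ on the right, with $z$ at the shared point. The two embeddings do not cross.

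We may therefore assume that no such $j$ exists, for any column partition with the given corners, either before or after reflection. Then the sequence $t_2,\dots,t_{s+1}$ has no two consecutive ascents and no two consecutive descents. It begins and ends with an ascent. Hence
\begin{equation}\label{e:order}
s\text{ is even, and }t_4<t_3\text{ if }s\ge4.
\end{equation}

By reflection we may assume that $u$ is black and $v$ is white, and by rotation that $r_1\ge r_2$. By Observation~\ref{o:count} we can choose the partition with $\sigma=\tau=r_1$. The top points of each black column then form a whole run, and every white column other than $K_s$ contains a top point.

Let $K_1$ consist of the left corner, $a$ further top points and $p$ bottom points. Let $K_s$ consist of the right corner, $c$ further bottom points and $q$ top points. If $u$ has no pendant, then $v_1\ne v$, and we let $d\ge1$ be the number of neighbors of $v_1$ other than $u$. In that case
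\begin{equation}\label{e:degree}
d\le a+p .
\end{equation}
For $s=2$ this holds because $K_1$ contains all black points. For $s\ge4$, the inequality $d>a+p$ would give $t_3\le d+2<t_4$, contrary to~\eqref{e:order}.

\medskip\noindent\textbf{Case 1: $q\ge1$, and either $u$ has a pendant or $d\le a$.}
The last top point $x$ is white. If $u$ has a pendant, place it at $x$ and delete both. Otherwise place $v_1$ at $x$, and place $u$, the $d-1$ pendants of $v_1$, and $v_2$ on the first $d+1$ top points, in this order. Then delete all these vertices except $v_2$, together with their points. In both situations every column keeps a major point, so induction applies. The new edges join $x$ to points no later than the new left corner, so they cross nothing.

\medskip
The rotated version of Case~1 is handled in the same way. Assume that neither applies. By~\eqref{e:degree}, $q\ge1$ implies $p\ge1$, and by rotation $p\ge1$ implies $q\ge1$. Two cases remain.

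\medskip\noindent\textbf{Case 2: $p=q=0$.}
The last top point $x$ is black. Since $T$ is not a star, $b_1\ge2$, so $x$ is not the left corner. Recall that $r_2\le r_1\le\min\{b_1,w_2\}$.

Suppose first that $b_1>r_2$. If $v$ has a pendant, place it at $x$ and delete both. If $C_1$ now has $r_1'$ black runs, Observation~\ref{o:count} applies with $\sigma=\tau=\max\{r_1',r_2\}$. If $v$ has no pendant, place $v_{k-1}$ at $x$, which becomes the right corner, and delete $v$ and its point. Here $v_{k-1}\ne u$, as $T$ is not a star. If $C_2$ now has $r_2'$ white runs, Observation~\ref{o:count} applies with $\tau=\max\{r_1-1,r_2'\}$ and $\sigma=\tau+1$. In both situations we finish by induction. The new edge joins the last points of the two chains and crosses nothing.

Suppose now that $b_1=r_2$. Then $b_1=r_1$, so $a=0$ and the second top point is white. By~\eqref{e:degree}, $u$ has a pendant. Place it at the second top point, delete both, and use induction with the same columns. The new edge joins consecutive points and crosses nothing.

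\medskip\noindent\textbf{Case 3: $p,q\ge1$.}
Since Case~1 and its rotation fail, $u$ and $v$ have no pendants, $v_1$ has at least $a$ pendants, and $v_{k-1}$ has at least $c$ pendants. Place $u$ and $a$ pendants of $v_1$ on the top points of $K_1$, with $u$ first.

Let $s=2$. Place $v$ and $c$ pendants of $v_{k-1}$ on the bottom points of $K_2$, with $v$ last. Place the other white vertices on $C_1$ and the other black vertices on $C_2$, in the standard order. All edges within $C_1$ contain $v_1$ and all edges within $C_2$ contain $v_{k-1}$, so there is no crossing.

Let $s\ge4$, and let $f$ be the number of top points of $K_2$. Then $1\le f<|K_2|$. Let $L$ be the set of vertices that precede the $(f+1)$-st white vertex, and let $u'$ be the parent of that vertex. Then $u'\ne u$, so $L$ contains all pendants of $v_1$. The $(f+1)$-st white vertex comes before position $t_4<t_3$, so $L$ has at most $|K_1|$ black vertices.

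Place the $f$ white vertices of $L$ on the top points of $K_2$, in the standard order, and place $u'$ at the first top point of $K_3$. Fewer than $p$ black vertices of $L$ remain. Place them on the first bottom points, in the standard order. The edges within $C_1$ go either from $v_1$ to the left or from $u'$ to points of $K_2$, so the edges within $L$ do not cross.

Delete $L\setminus\{u'\}$ and its points. What remains is a rooted caterpillar from $u'$ to $v$, on a double-chain with $r_1-1$ black runs on $C_1$ and the same white points on $C_2$. If $r_1>r_2$, Observation~\ref{o:count} applies with $\sigma=\tau=r_1-1$.

If $r_1=r_2$, our choice of the partition is symmetric under rotation. So we also perform the rotated construction at the right end of the original instance. It places a set $L'$ with a white backbone vertex $v'$ in the role of $u'$. The set $L$ has fewer than $|K_2|$ white vertices and $L'$ has at most $|K_s|$, so together they do not cover $T$. Hence $u'$ precedes $v'$ on the backbone, and $L$ and $L'$ are disjoint. They also use disjoint sets of points. After both deletions each chain has $r_1-1$ runs of major points, and Observation~\ref{o:count} again applies with $\sigma=\tau=r_1-1$.

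In either situation we embed the rest by induction. The edges within $L$ lie to the left of this embedding and those within $L'$ to the right, so no crossing arises.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:fewruns}]
We may assume that the caterpillar has an edge. Let $\sigma\ge1$ be the larger of the numbers of black runs on the two chains. Add a white point at each end of $C_2$. Now $C_2$ has at most $\sigma+1$ white runs and at least $\sigma+1$ white points, and $r_1\le\sigma\le b_1$. By Observation~\ref{o:count} there is a column partition whose corners are the two new points.

Take a longest path in the caterpillar and shorten it by dropping each endpoint that is white. Attach new white vertices $u$ and $v$ to its two ends, which may coincide. This gives a rooted caterpillar. Embed it by Lemma~\ref{l:columns} and delete $u$ and $v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:cat}]
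Fix a proper coloring of the forest and a compatible coloring of the double-chain. We may assume that the forest has an edge. List its components one after another, each in a standard order, starting with a component that has an edge. Join every vertex but the first to the last earlier vertex of the other color. The result is a properly colored caterpillar that contains the forest.

The chains differ in size by at most one, so $b_1-b_2$ and $w_1-w_2$ are neither both positive nor both negative. After possibly exchanging the chains, $b_1\ge b_2$ and $w_1\le w_2$. The chain $C_i$ has at most $\min\{b_i,w_i+1\}\le\min\{b_1,w_2+1\}$ black runs, so Lemma~\ref{l:fewruns} applies.
\end{proof}

\subsection{Open problems}

Theorems~\ref{t:main} and~\ref{t:no} leave a gap between the ratios $7$ and $11$. Our proof of Theorem~\ref{t:main} uses only pockets of at most four runs, and we suspect that long and nested pockets can do better.

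\begin{question}
Is there a constant $c$ such that every double-chain with $|C_2|\le|C_1|\le11|C_2|-c$ is $2$-color universal for paths?
\end{question}

For caterpillars, Lemma~\ref{l:fewruns} covers many colorings of unbalanced double-chains, but not all of them.

\begin{question}
For which ratios of the chain sizes is the double-chain $2$-color universal for all equitable caterpillars?
\end{question}

\end{document}
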